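\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\nc}{\newcommand}
\nc{\bbC}{\mathbb C}\nc{\bbZ}{\mathbb Z}\nc{\bbR}{\mathbb R}
\nc{\bbM}{\mathbb M}\nc{\bbK}{\mathbb K}\nc{\bbT}{\mathbb T}
\nc{\cB}{\mathcal B}\nc{\cE}{\mathcal E}\nc{\cF}{\mathcal F}\nc{\cG}{\mathcal G}
\nc{\cI}{\mathcal I}\nc{\cN}{\mathcal N}\nc{\cO}{\mathcal O}\nc{\cP}{\mathcal P}\nc{\cR}{\mathcal R}
\nc{\fA}{\mathfrak A}\nc{\fX}{\mathfrak X}\nc{\ft}{\mathfrak t}\nc{\fg}{\mathfrak g}
\nc{\sE}{\mathsf E}\nc{\sS}{\mathsf S}\nc{\sT}{\mathsf T}\nc{\sU}{\mathsf U}
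\nc{\FM}{\mathsf{FM}}\nc{\bfg}{\mathbf g}
\nc{\al}{\alpha}\nc{\be}{\beta}\nc{\ga}{\gamma}\nc{\de}{\delta}
\nc{\la}{\lambda}\nc{\si}{\sigma}\nc{\om}{\omega}
\nc{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\eu}{eu}

\title[Elliptic classes of real groups]{Elliptic classes of real groups via the periodic module and its Vogan dual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lenart, Zhao and Zhong constructed a rational isomorphism between the periodic Hecke modules of two Langlands dual groups, which exchanges elliptic classes with fixed point classes. We extend their theorem from complex groups to all inner classes of real reductive groups. To an inner class we attach a coherent sheaf on an abelian variety, with elliptic classes and fixed point classes indexed by twisted involutions. We prove that its Fourier--Mukai transform is isomorphic, everywhere and not only generically, to the sheaf of the Vogan dual inner class, and that the isomorphism exchanges the two kinds of classes. The root datum and the inner class are arbitrary, and the Hecke parameter need only be nontrivial.
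\end{abstract}
\maketitle

\section{Introduction}

The elliptic classes of a flag variety \cite{AO21,RW20} depend on an equivariant parameter and a dynamical parameter, and Langlands duality exchanges the two. This was proved in type $A$ by Rim\'anyi, Smirnov, Varchenko and Zhou \cite{RSVZ19}, and in all types by Rim\'anyi and Weber \cite{RW22}. Lenart, Zhao and Zhong \cite[Theorem 1]{LZZ23} gave the duality the following form. The elliptic Demazure--Lusztig (DL) operators define a rational isomorphism between the periodic modules of two Langlands dual groups. It exchanges elliptic classes with fixed point classes, and its inverse is the same construction for the dual group.

All these results concern classes indexed by the Weyl group. In the representation theory of real groups this is the case of a complex group, and Vogan's character duality \cite{V82} extends the Kazhdan--Lusztig inversion formula from that case to all real forms. In this paper we extend the theorem of \cite{LZZ23} in the same way. We also replace the rational isomorphism by an isomorphism of coherent sheaves.

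\subsection{The periodic module of an inner class}
Let $G$ be a connected complex reductive group with maximal torus $T$, lattices $X^*,X_*$ and Weyl group $W$. An inner class of real forms of $G$ is the same as an automorphism $\ga$ of the based root datum with $\ga^2=1$ \cite{AdC09}. Its twisted involutions form the set
\[\cI=\{\si\in W\ga\mid \si^2=1\}.\]
A complex group $G_1$, viewed as a real group, corresponds to $G=G_1\times G_1$ with $\ga$ exchanging the factors. In that case $\cI$ is in bijection with the Weyl group of $G_1$.

Let $E=\bbC^*/q^\bbZ$, $\fA=X_*\otimes E$ and $\fA^\vee=X^*\otimes E$. For $\si\in\cI$ put
\[T_\si=\{z\in T\mid\si z=z\},\qquad T^\vee_\si=\{\la\in T^\vee\mid \si\la=\la^{-1}\}.\]
The compact group $\fA_\si=T_\si/q^{(1+\si)X_*}$ is finite over $\fA$. Given $h\in\bbC^*\setminus q^\bbZ$, we use residue conditions and DL operators to glue the structure sheaves of the $\fA_\si$ into a coherent sheaf $\bbM$ on $\fA$, the \emph{periodic module} (Definition \ref{def:M}). For general $z\in T_\si$ and $\la\in T_\si^\vee$, it has a \emph{fixed point class} and an \emph{elliptic class}
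\[f_\si(z):\bbM\to\bbC_z,\qquad \cE_\si(\la):\cP_\la^{-1}\to\bbM.\]
Here $\bbC_z$ is a skyscraper sheaf and $\cP$ is the Poincar\'e line bundle. The first class is evaluation at $z$. The second is characterized, like a stable envelope, by its support and its leading term.

\subsection{Elliptic classes and the Vogan dual}
The dual inner class is $(G^\vee,-w_0\ga)$, and its twisted involutions are the $-\si$ with $\si\in\cI$. We give it the parameter $h^{-1}$, and write $\bbM^\vee$, $f_\si^\vee(\la)$, $\cE^\vee_\si(z)$ for its module and for the classes attached to $-\si$. Let $\FM$ be the contravariant Fourier--Mukai transform, which exchanges $\bbC_z$ with $\cP_z^{-1}$ and has square the identity.

\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro}
For every $G$, every $\ga$ and every $h\notin q^\bbZ$, the following hold.
\begin{enumerate}
\item The elliptic classes assemble into an isomorphism $\bbT:\FM(\bbM)\to\bbM^\vee$ of coherent sheaves on $\fA^\vee$.
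\item $\bbT\circ\FM(f_\si(z))=\cE^\vee_\si(z)$, and $\FM(\cE_\si(\la))=f^\vee_\si(\la)\circ\bbT$.
\item The map $\bbT^\vee$ of the dual inner class is $\FM(\bbT)$. Thus applying the duality twice gives the identity.
\end{enumerate}
\end{thm}

For complex groups we recover \cite[Theorem 1]{LZZ23}; see \S\ref{subsec:complex}. There the restrictions of the elliptic classes form a square matrix over a single function field, and all classes arise from one class by DL operators. The known proofs \cite{RW22,LZZ23,LXZ25} compare two such recursions. Neither feature survives for general real groups. The $\fA_\si$ have different dimensions, and the recursion does not leave a conjugacy class of twisted involutions. We therefore characterize $\bbM^\vee$ by local conditions, and prove that the elliptic classes of $\bbM$ satisfy them \emph{as functions of the dynamical parameter}.

Several ingredients come from earlier work. Lusztig and Vogan \cite{LV12} constructed a Hecke module on twisted involutions from the involution exchanging two flags. Our $\bbM$ is modelled on it, and \S\ref{sec:local} uses the same involution. Cross actions, Cayley transforms and the pairing $\si\leftrightarrow-\si$ are taken from \cite{V82,AdC09}. The use of residue conditions follows Ginzburg, Kapranov and Vasserot \cite{GKV97}. The construction of classes by vanishing of cohomology is Okounkov's \cite{O20}. Zhao and Zhong \cite{ZZ23} constructed a Fourier--Mukai functor between representations of Langlands dual elliptic Hecke algebras. In another direction, the duality of elliptic stable envelopes is known for bow varieties \cite{BR23}. To our knowledge, no duality of elliptic classes has been established for general real groups.

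\subsection*{Organization}
In \S\ref{sec:prelim} we fix notation and treat tori. In \S\ref{sec:module} we define the periodic module, and in \S\ref{sec:local} we construct its local sections. The elliptic classes are studied in \S\ref{sec:classes}, and Theorem \ref{thm:intro} is proved in \S\ref{sec:duality}. In \S\ref{sec:examples} we recover the complex case and give examples.

\section{Twisted involutions and the Poincar\'e line bundle}\label{sec:prelim}

This section contains the notation and the case of a torus. Sheaves are analytic, and we use GAGA freely. A property holds for \emph{general} points if it holds outside a nowhere dense analytic subset.

\subsection{Elliptic functions}
Write $e(v)=\exp(2\pi iv)$ and $q=e(\tau)$, with $\operatorname{Im}\tau>0$. Put
\begin{gather*}
\vartheta(x)=(1-x^{-1})\prod_{n>0}\frac{(1-q^nx)(1-q^nx^{-1})}{(1-q^n)^2},\\
\de(x,y)=\frac{\vartheta(xy)}{\vartheta(x)\vartheta(y)},\qquad \chi(x)=\de(x,-1).
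\end{gather*}
Then $\de(qx,y)=y^{-1}\de(x,y)$ and $\de(x^{-1},y^{-1})=-\de(x,y)$, and $\de$ has residue $1$ at $x=1$. In particular $\chi(qx)=\chi(x^{-1})=-\chi(x)$ and $\chi(-1)=0$. Let $\Delta$ be the function $\de$ with $q$ replaced by $q^2$. We have
\begin{align}
\de(x,y)\de(x^{-1},y)&=\chi(y)^2-\chi(x)^2,\label{eq:I1}\\
\Delta(x,y)\Delta(qx,y)&=\Delta(q,y)\de(x,y),\label{eq:I2}\\
\Delta(x,y)\de(x^{-1},y)&=\Delta(x^{-1},y)(\chi(x)+\chi(y)).\label{eq:I3}
\end{align}
In \eqref{eq:I1} and \eqref{eq:I2}, the two sides have the same quasi-periods and polar parts in $x$, and vanish at $x=y^{-1}$. The same argument gives $\Delta(x,y)\Delta(qx^{-1},y)=\Delta(q,y)(\chi(x)+\chi(y))$, which is \eqref{eq:I3} in view of \eqref{eq:I2}.

We fix $h=e(\hbar)\notin q^\bbZ$ and put $k=\chi(h)$. For the dual inner class, $k$ is replaced by $-k$.

\subsection{Twisted involutions}
We transport the length $\ell$ and the Bruhat order from $W$ to $W\ga$. Let $\Phi$ be the set of roots, and put
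\[\Phi(\si)=\{\be\in\Phi\mid\be>0,\ \si\be>0\}.\]
A root $\al$ is \emph{imaginary} for $\si\in\cI$ if $\si\al=\al$, \emph{real} if $\si\al=-\al$, and \emph{complex} otherwise. A simple root is an \emph{ascent} if $\si\al>0$, and a \emph{descent} otherwise. Throughout the paper, $\al$ is a simple root and
\[s=s_\al,\qquad x=z^\al\quad(z\in T),\qquad y=\la^{\al^\vee}\quad(\la\in T^\vee).\]

The double coset $\langle s\rangle\si\langle s\rangle$ meets $\cI$ in $\{\si,s\si s\}$ if $\al$ is complex, and in $\{\si,s\si\}$ otherwise. We call this set an \emph{$\al$-pair} and write it as $\{\si^-<\si^+\}$. Its members are the minimum and the maximum of the double coset, so the maps $\si\mapsto\si^\pm$ preserve the order.

Objects of the dual inner class carry a superscript $\vee$ and are indexed by $\si$ in place of $-\si$. Passing to the dual reverses the order, exchanges real and imaginary roots, and exchanges ascents and descents. Let $\ft_\si$ and $\ft_\si^\vee$ be the Lie algebras of $T_\si$ and $T_\si^\vee$.

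\begin{lemma}\label{lem:inv}
\begin{enumerate}
\item If $\ft^\vee_\om\subset\ft_\si^\vee$, then $\om\le\si$.
\item If $\om$ has no complex descent and $J$ is its set of real simple roots, then $\ga J=J$ and $\om=w_J\ga$, where $w_J$ is the longest element of $W_J$.
\item If $\si$ has no complex ascent and $J$ is its set of imaginary simple roots, then $\Phi(\si)=\Phi_J^+$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). Both involutions preserve an inner product. Hence $\si\om\in W$ is an involution whose $(-1)$-eigenspace is fixed by $\om$. It is a product of reflections in mutually orthogonal positive roots of that eigenspace \cite[Lemma 5]{C72}. Multiply $\om$ by these reflections one at a time. At each step the current element fixes the next root, so we go up in the Bruhat order.

(2). The element $\om$ acts by $-1$ on $\Phi_J$, and sends the other simple roots into $\Phi^+\setminus\Phi_J$. So $w_J\om$ preserves $\Phi_J$ and sends all simple roots to positive roots. Therefore $w_J\om=\ga$.

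(3). Apply (2) to $-\si$.
\end{proof}

\subsection{The Fourier--Mukai transform}
We have $\fA=T/q^{X_*}$ and $\fA^\vee=T^\vee/q^{X^*}$. Sections of the Poincar\'e line bundle $\cP$ are functions on $T\times T^\vee$ with
\[\phi(q^\mu z,\la)=\la^{-\mu}\phi(z,\la),\qquad \phi(z,q^\nu\la)=z^{-\nu}\phi(z,\la)\]
for $\mu\in X_*$ and $\nu\in X^*$. Fixing one variable gives line bundles $\cP_\la$ on $\fA$ and $\cP_z$ on $\fA^\vee$. Define
\[\FM(\cF)=R\mathcal Hom\big(Rp_{2*}(p_1^*\cF\otimes\cP),\cO_{\fA^\vee}\big),\]
and similarly with the two factors exchanged. Up to inversion on $\fA^\vee$, this is Schnell's symmetric transform \cite{Sc19}. The projection formula gives
\begin{equation}\label{eq:adj}
\Hom(\FM(\cF),\cG)=H^0\big((\cF\boxtimes\cG)\otimes\cP\big)=\Hom(\FM(\cG),\cF).
\end{equation}
By Mukai's theorem \cite[Theorem 2.2]{Mu81}, $\FM$ is an anti-equivalence of bounded derived categories. So \eqref{eq:adj} identifies $\FM^2$ with the identity, and the two morphisms attached to one section are transforms of each other.

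Put $\fX=\bigsqcup_{\si\in\cI}\fA_\si$. The natural map $\pi:\fX\to\fA$ is a finite immersion. Let $\cB_\si=\pi_*\cO_{\fA_\si}$. Dually we have $\fA_\si^\vee=T_\si^\vee/q^{(1-\si)X^*}$, $\fX^\vee$ and $\cB_\si^\vee$.

\begin{lemma}\label{lem:vanish}
Let $Z\subset T^\vee$ be an irreducible analytic subset that lies in no coset of $T_\si^\vee$. Then $H^*(\cB_\si\otimes\cP_\la)=0$ for general $\la\in Z$.
\end{lemma}
\begin{proof}
A nontrivial line bundle in $\operatorname{Pic}^0$ of an abelian variety has no cohomology \cite[\S8]{M70}. The bundle $\pi^*\cP_\la$ is trivial on a component of $\fA_\si$ exactly when $\la$ agrees with some $q^\nu$ on $(1+\si)X_*$. This means $\la\in q^{X^*}T_\si^\vee$.
\end{proof}

The constant function $1$ on $T_\si\times T_\si^\vee$ is a section of $(\cB_\si\boxtimes\cB^\vee_\si)\otimes\cP$.

\begin{lemma}\label{lem:torus}
This section defines an isomorphism $\FM(\cB_\si)\to\cB_\si^\vee$.
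\end{lemma}
\begin{proof}
A lattice with an involution is a sum of copies of $(\bbZ,-1)$, $(\bbZ,1)$, and $\bbZ^2$ with the coordinates exchanged. By the K\"unneth formula it suffices to treat these. In the first case $\cB_\si=\bbC_1\oplus\bbC_{-1}$, and the map is
\[\cP_1^{-1}\oplus\cP_{-1}^{-1}\to\pi_*\cO_{\bbC^*/q^{2\bbZ}}.\]
It is the decomposition of a $q^2$-periodic function into its $q$-periodic and $q$-antiperiodic parts. The map in the second case is the transform of this one. In the third case, a change of basis gives $\cB_\si=\cO_E\boxtimes\bbC_1$ and $\cB_\si^\vee=\bbC_1\boxtimes\cO_E$. The map is then the product of the isomorphism $\FM(\bbC_1)=\cO_E$ and its transform.
\end{proof}

\section{The periodic module}\label{sec:module}

In this section we define $\bbM$ and determine its associated graded sheaf. Let $\bbK$ be the direct image under $\pi$ of the sheaf of meromorphic functions on $\fX$. A section $\phi$ of $\bbK$ has components $\phi_\si$, and its \emph{support} is the set of $\si$ with $\phi_\si\ne0$.

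\subsection{Cross actions and Cayley transforms}
Define an involution of $\fX$, lying over $s$, by sending $z\in T_\si$ to
\[
s\times z=\begin{cases}q^{\al^\vee}sz\in T_\si&\text{if $\al$ is imaginary for $\si$},\\ sz\in T_{s\si s}&\text{otherwise}.\end{cases}
\]
Let $D_\be\subset\fA$ be the divisor $z^\be\in q^\bbZ$. If $\al$ is real for $\si$, then $x=\pm1$ on $T_\si$. Let $\fX^\al$ be the union, over such $\si$, of the components of $\fA_\si$ with $x=1$. These are exactly the components of $\fX$ that map into $D_\al$.

If $\al$ is imaginary for $\si$, then $x$ is well defined modulo $q^{2\bbZ}$ on $\fA_\si$. Let $H^\al$ be the union, over such $\si$, of the hypersurfaces $x\in q^{2\bbZ}$. A point of $H^\al\cap\fA_\si$ is represented by $q^{n\al^\vee}z_1$ with $z_1^\al=1$, and then $z_1\in T_{s\si}$. The \emph{Cayley transform} is
\[c_\al:H^\al\to\fX^\al,\qquad q^{n\al^\vee}z_1\mapsto z_1\in\fA_{s\si}.\]
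We have
\begin{equation}\label{eq:lattice}
(1+\si)\mu=(1+s\si)\mu+\langle\al,\mu\rangle\al^\vee\qquad(\mu\in X_*).
\end{equation}
Hence $c_\al$ is well defined, and its fibres are the orbits of $s\times$. It is surjective and commutes with $\pi$.

Near a hypersurface $x=x_0$ we use the coordinate $t=\log(x/x_0)$, and $\Res$ denotes the coefficient of $1/t$ at a simple pole. Consider the following conditions on a local section $\phi$ of $\bbK$.
\begin{itemize}
\item[(P)] On each irreducible polar hypersurface of $\phi_\si$, some $z^\be$ with $\be\in\Phi(\si)$ is constant.
\item[(R$_\al$)] If $\al$ is imaginary for $\si$, then every polar hypersurface of $\phi_\si$ on which $x$ is constant lies in $H^\al$. Along $H^\al$ the pole is at most simple, and $\Res\phi=\phi\circ c_\al$.
\end{itemize}
Both conditions are $\cO_\fA$-linear. A section satisfying (R$_\al$) is determined by its restriction to $\fX\setminus\fX^\al$.

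\subsection{The local DL operators}
On $\fX\setminus\fX^\al$ define $(\sS_\al\phi)(\xi)=m_\al(\xi)\phi(s\times\xi)$, where on $\fA_\si$
\[
m_\al=\begin{cases}k^2-\chi(x)^2&\text{if $\al$ is a complex ascent of $\si$},\\ 1&\text{if $\al$ is a complex descent of $\si$},\\ k+\chi(x)&\text{if $\al$ is imaginary or real for $\si$}.\end{cases}
\]
In the real case $x=-1$, so $m_\al=k$. In all cases $\sS_\al^2=k^2-\chi(x)^2$. On germs at $z\in\fA$ put
\[\sU_\al=\sS_\al\quad\text{if }z\notin D_\al,\qquad \sU_\al=\sS_\al+1/t\quad\text{if }z\in D_\al.\]
The result is a germ at $sz$, and $sz=z$ in the second case.

\begin{lemma}
If $\phi$ satisfies {\rm(R$_\al$)}, then $\sU_\al\phi$ has a unique extension to $\fX^\al$ satisfying {\rm(R$_\al$)}.
\end{lemma}
\begin{proof}
This is clear if $z\notin D_\al$. Let $z\in D_\al$, and let $\al$ be imaginary for $\si$. The hypersurface $x\in q^{1+2\bbZ}$ of $\fA_\si$ is fixed pointwise by $s\times$, and $m_\al$ has polar part $-1/t$ there. So $\sU_\al\phi$ has no pole along it.

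Near $H^\al$, use the coordinates $(\xi,t)\mapsto\xi\exp(t\al^\vee/2)$ with $\xi\in H^\al$, and write $\phi=\phi_{-1}/t+\phi_0+O(t)$. The function $\phi_{-1}$ is invariant under $s\times$, and $m_\al=1/t+k+O(t)$. Hence $\sU_\al\phi$ has at most a simple pole, with residue $\phi_0(\xi)+\phi_0(s\times\xi)-k\phi_{-1}(\xi)$. This is invariant under $s\times$, so it descends along $c_\al$.
\end{proof}

We denote the extension again by $\sU_\al\phi$. Its components on an $\al$-pair depend only on those of $\phi$ on the same pair. In particular, if $\phi$ is supported on $\{\si\le\om\}$, then $\sU_\al\phi$ is supported on $\{\si\le\om^+\}$.

\subsection{The module and its filtration}

\begin{definition}\label{def:M}
An $\cO_\fA$-submodule $\cN\subset\bbK$ is \emph{admissible} if its sections satisfy (P) and all (R$_\al$), and $\sU_\al\cN_z\subset\cN_{sz}$ for all $\al$ and all $z\in\fA$. A sum of admissible submodules is admissible. The \emph{periodic module} $\bbM$ is the largest admissible submodule.
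\end{definition}

For $z\in D_\al$ and $f\in\cO_{\fA,z}$ we have $\sU_\al(f\phi)={}^sf\,\sU_\al\phi+t^{-1}(f-{}^sf)\phi$. So it suffices to test stability under $\sU_\al$ on generators. In doing so, we may add any holomorphic function to $\sU_\al$.

\begin{lemma}\label{lem:leading}
Let $\phi$ be a local section of $\bbM$ with $\phi_{\si'}=0$ for all $\si'>\si$. Then $\phi_\si$ is holomorphic.
\end{lemma}
\begin{proof}
We use descending induction on $\si$. Suppose that $\si$ has a complex ascent $\al$. If $\si'>\si^+$, then both members of the $\al$-pair of $\si'$ are greater than $\si$, so $(\sU_\al\phi)_{\si'}=0$. By induction, $(\sU_\al\phi)_{\si^+}=\phi_\si\circ s$ is holomorphic.

Otherwise $\Phi(\si)=\Phi_J^+$ as in Lemma \ref{lem:inv}(3). Suppose that $\phi_\si$ has a pole along a hypersurface $Z$ on which $z^\be$ is constant, with $\be\in\Phi_J^+$. Choose $\phi$ and $Z$ so that the height of $\be$ is minimal. If $\be$ is simple, then (R$_\be$) and $\phi_{s_\be\si}=0$ give a contradiction.

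If $\be$ is not simple, choose $\al\in J$ so that $s\be$ has smaller height. The roots $\al,\be$ are linearly independent on $\ft_\si$, so $x$ is not constant on $Z$. We may therefore pass to a germ at a point outside $D_\al$, where $\sS_\al\phi$ belongs to $\bbM$. Its components above $\si$ vanish, because $\si'>\si$ implies $s\si's>\si$. Its $\si$-component has a pole along $s\times Z$, on which $z^{s\be}$ is constant. This contradicts minimality.
\end{proof}

For $\xi\in\fA_\om$, let $1_\xi$ be the germ of $\cB_\om$ at $\pi(\xi)$ that equals $1$ near $\xi$ and $0$ near the other points of the fibre. The following is proved in \S\ref{sec:local}.

\begin{prop}\label{prop:exist}
For every $\xi\in\fA_\om$ there is a germ $\phi\in\bbM_{\pi(\xi)}$ supported on $\{\si\le\om\}$ with $\phi_\om=1_\xi$.
\end{prop}

For a lower set $L\subset\cI$, let $\bbM_L\subset\bbM$ be the subsheaf of sections supported on $L$.

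\begin{theorem}\label{thm:filtration}
If $\om$ is maximal in $L$, then $\phi\mapsto\phi_\om$ gives an exact sequence
\[0\to\bbM_{L\setminus\{\om\}}\to\bbM_L\to\cB_\om\to0.\]
In particular, $\bbM$ is coherent.
\end{theorem}
\begin{proof}
The map takes values in $\cB_\om$ by Lemma \ref{lem:leading}. Since $\pi$ is an immersion, the $1_\xi$ generate the stalks of $\cB_\om$. So the map is surjective by Proposition \ref{prop:exist}.
\end{proof}

\section{Local sections via equivariant cohomology}\label{sec:local}

In this section we prove Proposition \ref{prop:exist}. This is the only place where we use the group $G$ itself.

\subsection{Fixed loci}
Fix a pinning, with homomorphisms $\varphi_\al:SL_2\to G$. Let $B$ be the Borel subgroup with the \emph{negative} roots, and let $P_\al$ and $P_J$ be the standard parabolic subgroups containing $B$. Let $g\mapsto g^*$ be the anti-involution of $G$ with
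\[u^*=\ga(u)^{-1}\quad(u\in T),\qquad \varphi_\al\mat abcd^*=\varphi_{\ga\al}\mat dbca.\]
The group $G$ acts on itself by $u\cdot g=ugu^*$. Put $n_\al=\varphi_\al\mat01{-1}0$. For $\si=w\ga\in\cI$, let $n_\si$ be the product of the $n_\al$ along a reduced word of $w$. The standard properties of these representatives \cite[\S9.3]{Sp98} give $n_\si^*=n_\si$, $n_\si u^*=\si(u)^{-1}n_\si$ for $u\in T$, and
\begin{equation}\label{eq:tits}
n_\si\varphi_{\ga\al}(g)=\varphi_\al(g)n_\si\qquad\text{if }\si\al=\al.
\end{equation}

Write $z\in T$ as $e(a+\tau b)$ with $a,b\in X_*\otimes\bbR$. The maps
\[A_z(g)=e(a)ge(a)^*,\qquad A'_z(g)=e(b)g^*\]
commute, and they depend only on the image of $z$ in $\fA$. They lie in a compact group of automorphisms of the variety $G$, so their common fixed locus $Y_z$ is smooth. Let $G_z$ be the identity component of the centralizer of $e(a)$ and $e(b)$. This reductive group acts on $Y_z$. It contains $T$, and it contains $n_\al$ if $z\in D_\al$.

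If $\xi\in\fA_\si$ is represented by $z\in T_\si$, then $p_\xi=e(b/2)n_\si$ lies in $Y_z$. Its stabilizer in $T$ is $T_\si$. Replacing $z$ by $q^{(1+\si)\mu}z$ replaces $p_\xi$ by $e(-\mu/2)\cdot p_\xi$. So the orbit $T\cdot p_\xi$ depends only on $\xi$.

\begin{lemma}\label{lem:points}
Let $\xi\in\fA_\si$ lie over $z$.
\begin{enumerate}
\item The action of $n_\al$ intertwines $(A_z,A'_z)$ with $(A_{sz},A'_{sz})$, and takes $T\cdot p_\xi$ to $T\cdot p_{s\times\xi}$.
\item If $\xi\in H^\al$, then $p_\xi$ and $p_{c_\al\xi}$ lie in a connected subset of $Y_z\cap P_\al n_\si P_\al^*$ that is fixed pointwise by $T_{s\si}^\circ$.
\item Distinct points of $\fA_\si$ over $z$ give points in distinct connected components of $Y_z\cap Bn_\si B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1). The first claim is immediate, and $n_\al\cdot p_\xi=e(sb/2)n_\al n_\si n_{\ga\al}$. For a complex ascent, $n_\al n_\si n_{\ga\al}=n_{s\si s}$. The case of a complex descent follows, since $n_\al^2\in T$. In the remaining cases, \eqref{eq:tits} gives $n_\al n_\si n_{\ga\al}=e(\al^\vee/2)n_\si$. If $\al$ is imaginary, we get $p_{s\times\xi}$. If $\al$ is real, we get $e(\al^\vee/4)\cdot p_{s\times\xi}$.

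(2). Represent $\xi$ by $q^{n\al^\vee}z_1$, where $z_1=e(a+\tau b_1)$ and $z_1^\al=1$. Put $p_1=e(b_1/2)n_\si$. By \eqref{eq:tits}, the set
\[\{\varphi_\al(g)p_1\mid g\in SL_2,\ g_{11}=g_{22}\}\]
lies in $Y_z$. It is the image of an irreducible quadric, and it is fixed pointwise by $T_\si\cap\ker\al$. It contains $p_\xi=\varphi_\al(-1)^np_1$ and $p_{c_\al\xi}=n_\al p_1$.

(3). Let $U$ be the unipotent radical of $B$. The morphism $Bn_\si B\to T$ sending $Uun_\si U$ to $u$ takes the points of $Y_z$ into $\{u\mid u\si(u)=e(b)\}$. Two points of $\fA_\si$ over $z$ differ by $q^\mu$ with $\si\mu=\mu$, and their images in $T$ differ by $e(\mu/2)$. If the images lie in one component, then $\mu/2\in X_*+\ker(1+\si)$. Applying $1+\si$ gives $\mu\in(1+\si)X_*$, so the two points coincide.
\end{proof}

\subsection{A normalizing function}
Let $N_\xi$ be the normal space to $Bn_\si B$ in $G$ at $p_\xi$. If $(A_z,A_z')$ has a joint eigenvalue $(e(a'),e(b'))$ with $a',b'\in\bbR$, we call $e(a'+2\tau b')\in\bbC^*/q^{2\bbZ}$ a \emph{weight}.

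Right translation identifies $N_\xi$ with $\bigoplus_{\be\in\Phi(\si)}\fg_\be$. Here $A_z$ acts on $\fg_\be$ by $e(\be(a))$. The map $A'_z$ acts by $X\mapsto\operatorname{Ad}(p_\xi)X^*$, which sends $\fg_\be$ to $\fg_{\si\be}$ and has square $e(\be(b))$. So a pair $\be\ne\si\be$ contributes the weights $z^\be$ and $qz^\be$. An imaginary root $\be$ contributes one of these two, and the choice does not depend on $z$. By \eqref{eq:tits}, it is $z^\be$ if $\be$ is simple. We label the weights accordingly as $x_\be$, for $\be\in\Phi(\si)$.

For $x=e(a'+2\tau b')$ put $F(x)=e(\hbar b')\Delta(x,h)$ and $d(x)=e(2\hbar b')\de(x,h)$. Then $F$ is $q^2$-periodic, $d$ is $q$-periodic, and $F(q)\ne0,\infty$. We have $d(-1)=k$, and \eqref{eq:I1}--\eqref{eq:I3} give
\begin{equation}\label{eq:F}
\begin{gathered}
d(x)d(x^{-1})=k^2-\chi(x)^2,\qquad F(x)F(qx)=F(q)d(x),\\
d(x^{-1})F(x)=F(x^{-1})(k+\chi(x)).
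\end{gathered}
\end{equation}
Let $F_x(v)$ be the meromorphic function that equals $F(xe(v))$ for real $v$.

Fix a $W$-orbit in $\fA$, and let $\Omega$ be a $W$-stable union of disjoint balls $\Omega_z$ centred at its points. We take the balls so small that $\pi^{-1}\Omega_z$ is a union of balls centred at the points over $z$, and each $D_\be\cap\Omega_z$ is empty or a hyperplane through $z$. On the ball centred at $\xi\in\fA_\si$, define
\[
\bfg(\xi e(v))=F(q)^{c(\si)}\prod_{\be\in\Phi(\si)}F_{x_\be}(\be(v))\qquad(v\in\ft_\si).
\]
Here $c(\si)=\frac12(\ell(\si)+\dim\ft_\si-\dim\ft_\ga)$. The difference $c(\si^+)-c(\si^-)$ is $1$ for a complex pair and $0$ otherwise, so $c(\si)$ is an integer.

\begin{lemma}\label{lem:g}
The function $\bfg$ satisfies {\rm(P)} and all {\rm(R$_\al$)}. Moreover $\sS_\al\bfg=r_\al\bfg$, where $r_\al$ is holomorphic on $\Omega\setminus D_\al$ and has polar part $-1/t$ along $D_\al$.
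\end{lemma}
\begin{proof}
Condition (P) is clear. It suffices to check identities at the points $\eta=\xi e(v)$ with $v$ real. There $\bfg(\eta)$ is $F(q)^{c(\si)}$ times the product of $F$ over the weights of $N_\eta$.

Let $N_\eta^\al$ be the normal space to $P_\al n_\si P_\al^*$ at $p_\eta$. The weights of $N_\eta$ are those of $N_\eta^\al$, together with $x,qx$ for a complex ascent, and with $x$ for an imaginary root. By Lemma \ref{lem:points}(1), $N^\al_\eta$ and $N^\al_{s\times\eta}$ have the same weights. So $\bfg(\eta)/\bfg(s\times\eta)$ equals
\[d(x),\qquad d(x^{-1})^{-1},\qquad F(x)/F(x^{-1}),\qquad1\]
for a complex ascent, a complex descent, an imaginary root and a real root, respectively. By \eqref{eq:F} we get $\sS_\al\bfg=d(x^{-1})\bfg$ at $\eta$. Take for $r_\al$ the meromorphic continuation of $d(x^{-1})$ from the real directions.

Let $\al$ be imaginary. For $\be\in\Phi(\si)\setminus\{\al\}$, the sum $\be+\si\be$ is not proportional to $\al$, since $\al$ is simple. So only the factor indexed by $\al$ has poles on which $x$ is constant, and it has residue $1$ along $H^\al$. For $\eta\in H^\al$, the weights of the normal bundle of $P_\al n_\si P_\al^*$ are constant along the connected set of Lemma \ref{lem:points}(2). Hence $N_\eta^\al$ has the same weights as $N^\al_{c_\al\eta}=N_{c_\al\eta}$. This proves (R$_\al$).
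\end{proof}

\subsection{Cohomology classes}
Let $z$ be the centre of one of the balls, and let $\kappa\in H_T^*(Y_z,\bbC)$. For $\xi\in\fA_\si$ over $z$, the restriction of $\kappa$ to $T\cdot p_\xi$ is a polynomial $\kappa_\xi$ on $\ft_\si$. Put $\tilde\kappa(\xi e(v))=\kappa_\xi(v)$. Let $\cR$ be the $\cO_\Omega$-submodule of $\pi_*\cO_\fX|_\Omega$ generated on each ball by these functions.

\begin{lemma}\label{lem:R}
The sheaf $\bfg\cR$, extended by zero, is admissible.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:points}(2), we have $\tilde\kappa=\tilde\kappa\circ c_\al$ on $H^\al$. So (P) and (R$_\al$) follow from Lemma \ref{lem:g}. By Lemma \ref{lem:points}(1), we have $\sS_\al(\bfg\tilde\kappa)=r_\al\bfg\,\widetilde{n_\al^*\kappa}$. This gives stability under $\sU_\al$ outside $D_\al$.

Suppose that $z\in D_\al$. For the connected reductive group $G_z$, the $H_T^*(\mathrm{pt})$-module $H_T^*(Y_z)$ is generated by $H^*_{G_z}(Y_z)$ \cite[Proposition 1]{Br98}. Classes in the latter are fixed by $n_\al\in G_z$. For them $\sU_\al(\bfg\tilde\kappa)=(r_\al+1/t)\bfg\tilde\kappa$, and $r_\al+1/t$ is holomorphic.
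\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
We use induction on $\om$. If $\al$ is a complex descent of $\om$, apply $\sU_\al$ to the germ already found for $s\times\xi$. So we may assume that $\om=w_J\ga$ as in Lemma \ref{lem:inv}(2).

Put $z=\pi(\xi)$, and let $C$ be the component of $Y_z\cap P_J$ through $p_\xi$. Since $P_J^*=P_J$, it is a smooth closed $T$-stable subvariety of $Y_z$. If $\eta\in\fA_\si$ lies over $z$ and $p_\eta\in C$, then $\si\le\om$. Near such $\eta$ write $\bfg=\bfg'\bfg''$, where $\bfg''$ collects the factors indexed by $\Phi^+\setminus\Phi_J$. Let $\phi$ equal $\bfg'$ on the balls around these $\eta$, and zero on the other balls. The open subset $C\cap Bn_\om B$ of the irreducible variety $C$ is connected. So Lemma \ref{lem:points}(3) gives $\phi_\om=F(q)^{c(\om)}1_\xi$. It remains to show that $\phi\in\bbM_z$.

Over $C$, the normal bundle of $P_J$ in $G$ is a sum of $T$-equivariant subbundles $V_x$, indexed by the weights. The summand $V_1$ is the normal bundle of the inclusion $i:C\to Y_z$. Let $\zeta_{x,j}$ be the equivariant Chern roots of $V_x$, and put
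\[\psi=\prod_j\zeta_{1,j}F_1(\zeta_{1,j})\cdot\prod_{x\ne1}\prod_jF_x(\zeta_{x,j})\in\prod_nH_T^{2n}(C).\]
At $p_\eta$ this restricts to the Taylor series of $\eu(V_1)\bfg''$. Suppose first that $hx\notin q^{2\bbZ}$ for all the weights $x$. Then $\psi$ is invertible. Let $\kappa$ run through the truncations of $\psi^{-1}$. The germs $\widetilde{i_*\kappa}$ converge adically to the holomorphic germ $\phi/\bfg$. A submodule of the finite $\cO_{\fA,z}$-module $(\pi_*\cO_\fX)_z$ is closed, by Krull's theorem. Hence $\phi\in\bfg\cR_z\subset\bbM_z$.

This excludes only a discrete set of $\hbar$, which we treat by continuity. Consider the functions $\sU_{\al_1}\cdots\sU_{\al_n}\phi$, where on each ball we use the formula for $\sU_\al$ at its centre. We claim, by induction on $n$, that they are defined and satisfy (P) and all (R$_\al$) for every $h\notin q^\bbZ$. Indeed, on each ball such a function is holomorphic in $(v,\hbar)$ after multiplication by a fixed product of linear forms $\be(v)$. The conditions are then linear equations on Taylor coefficients. They hold for general $\hbar$, and so they always hold. These functions therefore generate an admissible sheaf, which contains $\phi$.
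\end{proof}

\begin{remark}
Suppose that $hz^\be\notin q^\bbZ$ for all roots $\be$. Let $\kappa$ be the class of the closure of the component of $Y_z\cap Bn_\si B$ through $p_\xi$. Then $\bfg\tilde\kappa$ is supported on $\{\si'\le\si\}$, and its $\si$-component is a unit times $1_\xi$. Hence $\bbM_z=\bfg\cR_z$. The $G_z$-orbits in $Y_z$ are symmetric spaces, since the stabilizer of $g$ is the fixed group of the involution $u\mapsto g(u^*)^{-1}g^{-1}$. Thus these stalks of $\bbM$ come from the equivariant cohomology of symmetric spaces, in the manner of Grojnowski's elliptic cohomology \cite{Gr07}.
\end{remark}

\section{Elliptic classes}\label{sec:classes}

In this section we construct the elliptic classes, compute the action of the DL operators on them, and locate their poles in the dynamical parameter.

\subsection{The DL operators with dynamical parameters}
A global section of $\bbK\otimes\cP_\la$ is a family of meromorphic functions $\phi_\si$ on $T_\si$, with $\phi_\si(q^\mu z)=\la^{-\mu}\phi_\si(z)$ for $\mu\in(1+\si)X_*$. The local trivializations of $\cP_\la$ given by lifts to $T$ differ by constants. So the conditions of \S\ref{sec:module} make sense, and $\sS_\al$ takes sections twisted by $\cP_\la$ to sections twisted by $\cP_{s\la}$. The formulas change only when $\al$ is imaginary for $\si$, where they become
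\begin{equation}\label{eq:twisted}
\begin{gathered}
(\sS_\al\phi)_\si(z)=(k+\chi(x))\,y\,\phi_\si(q^{\al^\vee}sz),\\
(\Res\phi_\si)(q^{n\al^\vee}z_1)=y^{-n}\phi_{s\si}(z_1)\qquad(z_1^\al=1).
\end{gathered}
\end{equation}
Define the \emph{DL operator}
\[\sT_\al^\la=\sS_\al+\de(x,y^{-1}):H^0(\bbM\otimes\cP_\la)\to H^0(\bbM\otimes\cP_{s\la})\qquad(y\notin q^\bbZ).\]
It has the stated target. Indeed, at a point of $T$ with $x=q^n$ we have $sz=q^{-n\al^\vee}z$, so in the local trivialization $\sT_\al^\la$ is $y^n\sU_\al$ plus a holomorphic function. From $\sS_\al^2=k^2-\chi(x)^2$ and \eqref{eq:I1} we get
\begin{equation}\label{eq:square}
\sT_\al^\la\sT_\al^{s\la}=k^2-\chi(y)^2.
\end{equation}

\subsection{Definition of the classes}

\begin{lemma}\label{lem:rigid}
Let $Z\subset T^\vee$ be an irreducible analytic subset, and let $\la\in Z$ be general. Let $\si$ be maximal in the support of a nonzero section of $\bbM\otimes\cP_\la$. Then $Z$ lies in a coset of $T_\si^\vee$. If $Z$ is a coset of $(T_\om^\vee)^\circ$, then $\si\ge\om$.
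\end{lemma}
\begin{proof}
By Lemma \ref{lem:leading}, the $\si$-component is a nonzero section of $\cB_\si\otimes\cP_\la$. Now apply Lemmas \ref{lem:vanish} and \ref{lem:inv}(1).
\end{proof}

For general $\la\in T_\om^\vee$, Theorem \ref{thm:filtration} and the same two lemmas give $H^*(\bbM_{<\om}\otimes\cP_\la)=0$. Hence $H^0(\bbM_{\le\om}\otimes\cP_\la)=H^0(\cB_\om\otimes\cP_\la)$.

\begin{definition}
For general $\la\in T_\om^\vee$, the \emph{elliptic class} $\cE_\om(\la)$ is the unique section of $\bbM_{\le\om}\otimes\cP_\la$ whose $\om$-component is $1$. Its components $\sE_{\si,\om}(z,\la)$, $z\in T_\si$, are the \emph{restriction coefficients}.

A point $z\in T_\si$ is \emph{regular} if the $\si$-components of all local sections of $\bbM$ are holomorphic at $z$. For such $z$, the \emph{fixed point class} is $f_\si(z):\bbM\to\bbC_z$, $\phi\mapsto\phi_\si(z)$.
\end{definition}

General points are regular, because $\bbM$ is coherent. Locally on $T_\om^\vee$, the spaces $H^0(\bbM_{\le\om}\otimes\cP_\la)$ are the fibrewise kernels of a map of vector bundles $V^0\to V^1$ \cite[\S5]{M70}. So $\cE_\om$ is a meromorphic section of $V^0$. By the \emph{poles of $\cE_\om$} we mean the poles of this section. They are the poles of the $\sE_{\si,\om}$ that do not depend on $z$. At a general point of a pole, the leading Laurent coefficient is a nonzero section of $\bbM_{<\om}\otimes\cP_\la$.

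Uniqueness gives $\cE_\om(q^\nu\la)=z^{-\nu}\cE_\om(\la)$ for $\nu\in(1-\om)X^*$. So the restriction coefficients form a meromorphic section $\sE$ of the pullback of $\cP$ to $\fX\times\fX^\vee$. For a regular point $z\in T_\si$ we obtain the \emph{row}
\[\sE_\si(z)=\big(\sE_{\si,\om}(z,\cdot)\big)_{\om\in\cI}\in H^0(\bbK^\vee\otimes\cP_z).\]

\begin{lemma}\label{lem:cover}
If $\al$ is real for $\om$, then $\sE_{s\om,\om}=\Delta(x,y)$.
\end{lemma}
\begin{proof}
Fix a general $\la$. By Lemma \ref{lem:leading}, the poles of $\sE_{s\om,\om}$ lie over $\pi(\fA_\om)$, where $x\in\pm q^\bbZ$. So they are governed by (R$_\al$): they are simple, they lie on $x=q^{2n}$, and they have residue $y^{-n}$. The function $\Delta(x,y)$ has the same polar parts, and by \eqref{eq:lattice} it has the same quasi-periods. The difference lies in $H^0(\cB_{s\om}\otimes\cP_\la)=0$.
\end{proof}

\subsection{The action of the DL operators}
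Let $\sS_\al$ act on the first argument of $\sE$, and let its dual counterpart $\sS_\al^\vee$ act on the second.

\begin{prop}\label{prop:master}
On $(\fX\setminus\fX^\al)\times(\fX^\vee\setminus\fX^{\vee,\al})$ we have
\begin{equation}\label{eq:master}
\sS_\al\sE+\de(x,y^{-1})\sE=\sS_\al^\vee\sE.
\end{equation}
\end{prop}
\begin{proof}
Fix a general $\la$ in a component of $T^\vee_\om$ on which $y$ is not identically $1$. Put $\phi=\sT^\la_\al\cE_\om(\la)$. We must show that
\[
\phi=\begin{cases}
\cE_{s\om s}(s\la)&\text{if $\al$ is a complex ascent of $\om$},\\
(k^2-\chi(y)^2)\,\cE_{s\om s}(s\la)&\text{if $\al$ is a complex descent of $\om$},\\
-k\,\cE_\om(s\la)&\text{if $\al$ is imaginary for $\om$},\\
(\chi(y)-k)\,x\,\cE_\om(q^\al s\la)&\text{if $\al$ is real for $\om$}.
\end{cases}
\]
In the first case, $\phi$ is supported on $\{\si\le s\om s\}$ and $\phi_{s\om s}=1$, as required. The second case follows from the first and \eqref{eq:square}. In the last two cases, Lemma \ref{lem:rigid} shows that it suffices to compare the components $\si\ge\om$.

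Let $\al$ be imaginary, so that $y=-1$. Then $\phi$ is supported on $\{\si\le s\om\}$, and \eqref{eq:twisted} gives
\[\phi_\om=-(k+\chi(x))+\chi(x)=-k.\]
The component $\phi_{s\om}$ vanishes on $x=-1$ by the formula for $\sT_\al^\la$, and on $x=1$ by (R$_\al$). Since $\ell(s\om)=\ell(\om)+1$, there are no other components to compare.

Let $\al$ be real. Both sides are supported on $\{\si\le\om\}$. On the part of $T_\om$ with $x=-1$, both equal $k-\chi(y)$. On the part with $x=1$, they are residues of the $s\om$-components. By Lemma \ref{lem:cover} and \eqref{eq:I3},
\begin{align*}
\phi_{s\om}&=(k+\chi(x))\Delta(x^{-1},y)-\de(x^{-1},y)\Delta(x,y)\\
&=(k-\chi(y))\Delta(x^{-1},y)=(\chi(y)-k)\,x\,\Delta(x,q^2y^{-1}).
\end{align*}
This is the $s\om$-component of the right side.
\end{proof}

\subsection{Poles in the dynamical parameter}

\begin{prop}\label{prop:rows}
The rows $\sE_\si(z)$ satisfy the conditions {\rm(P)} and {\rm(R$_\al$)} of the dual inner class.
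\end{prop}
\begin{proof}
Evaluation at a regular point creates no poles in $\la$. So it suffices to prove the corresponding statements for the classes $\cE_\om$.

For (P), let $Z$ be an irreducible polar hypersurface of $\cE_\om$. We need a root $\be>0$ with $\om\be<0$ such that $\la^{\be^\vee}$ is constant on $Z$. We use induction on $\om$. If $\al$ is a complex descent, then $\cE_\om(\la)=\sT_\al^{s\la}\cE_{s\om s}(s\la)$. So either $y$ is constant on $Z$ and we take $\be=\al$, or $sZ$ is a pole of $\cE_{s\om s}$. In the latter case induction provides a root $\be'$ for $s\om s$. Since $\al$ is an ascent of $s\om s$, we have $\be'\ne\al$ and $s\om s\be'\ne-\al$. So $\be=s\be'$ works.

If there is no complex descent, then $\om=w_J\ga$. Apply Lemma \ref{lem:rigid} to the leading coefficient along $Z$. It shows that $Z$ lies in a coset of $T^\vee_{u\om}$, for some $u\om\in\cI$ with $1\ne u\in W_J$. As $\om$ is $-1$ on $\Phi_J$, it commutes with $u$. So $u$ is an involution, and $\ft^\vee_{u\om}$ is the orthogonal complement in $\ft_\om^\vee$ of the $(-1)$-eigenspace of $u$. Since $Z$ is a hypersurface, $u$ is a reflection $s_\be$ with $\be\in\Phi_J^+$. This $\be$ works.

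For (R$_\al$), let $\al$ be real for $\om$, and let $Z\subset T_\om^\vee$ be an irreducible hypersurface on which $y$ is constant. It is a coset of $(T^\vee_{s\om})^\circ$. By Lemma \ref{lem:rigid}, for general $\la\in Z$ a section of $\bbM_{<\om}\otimes\cP_\la$ is determined by its $s\om$-component. So $\cE_\om$ has the same order of pole along $Z$ as $\sE_{s\om,\om}=\Delta(x,y)$. Thus there is a pole only if $y=q^{2n}$ on $Z$, and it is simple. The residue at $q^{n\al}\la_1$, where $\la_1^{\al^\vee}=1$, has $s\om$-component $x^{-n}$. It therefore equals $x^{-n}\cE_{s\om}(\la_1)$, which is the dual form of \eqref{eq:twisted}.
\end{proof}

\section{Vogan duality}\label{sec:duality}

In this section we assemble the elliptic classes into the map $\bbT$ and prove the main theorem.

\subsection{The map $\bbT$}
Enumerate $\cI=\{\om_1,\dots,\om_N\}$ compatibly with the Bruhat order, and put $\bbM_i=\bbM_{\{\om_1,\dots,\om_i\}}$. By Theorem \ref{thm:filtration} and Lemma \ref{lem:torus}, the objects $\cF_i=\FM(\bbM/\bbM_{i-1})$ are sheaves. They form a decreasing filtration of $\FM(\bbM)$, with $\cF_i/\cF_{i+1}=\FM(\cB_{\om_i})$.

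Let $Z_\om\subset\fA_\om^\vee$ be the polar divisor of $\cE_\om$. Then $\cE_\om$ is a global section of
\[\big(\bbM\boxtimes\pi_*\cO_{\fA_\om^\vee}(Z_\om)\big)\otimes\cP.\]
By \eqref{eq:adj} it defines a morphism $\bbT_\om:\FM(\bbM)\to\pi_*\cO_{\fA^\vee_\om}(Z_\om)$. Put
\[\bbT=(\bbT_\om)_{\om\in\cI}:\FM(\bbM)\to\bbK^\vee.\]

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item The map $\bbT$ is an isomorphism from $\FM(\bbM)$ onto $\bbM^\vee$.
\item For $\si\in\cI$ and general $z\in T_\si$, $\la\in T_\si^\vee$, we have
\[\bbT\circ\FM(f_\si(z))=\cE_\si^\vee(z),\qquad\FM(\cE_\si(\la))=f_\si^\vee(\la)\circ\bbT.\]
\item We have $\FM(\bbT)=\bbT^\vee$ as maps $\FM(\bbM^\vee)\to\bbM$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}
(1). The class $\cE_{\om_j}$ lies in $\bbM_j$, and its image in $\cB_{\om_j}$ is $1$. By naturality of \eqref{eq:adj}, the map $\bbT_{\om_j}$ vanishes on $\cF_{j+1}$, and on $\cF_j/\cF_{j+1}$ it is the isomorphism onto $\cB^\vee_{\om_j}$ of Lemma \ref{lem:torus}. In particular, $\bbT$ is injective. We claim that its image $\cN$ is admissible.

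Fix $\al$. Call a point $z\in T_\si$ \emph{good} if $z$ and $s\times z$ are regular and $z^\al\notin q^\bbZ$. Good points are dense in $\fX\setminus\fX^\al$. So by (R$_\al$), evaluation at good points separates the elements of $H^0(\bbM\otimes\cP_\la)$, for \emph{every} $\la\in T^\vee$. By \eqref{eq:adj}, the dual of this space is the fibre of $\FM(\bbM)$ at $\la$, and evaluation at $z$ is the value of $\FM(f_\si(z))$. By Nakayama's lemma, the sections $\FM(f_\si(z))$ with $z$ good generate every stalk of $\FM(\bbM)$. By construction,
\begin{equation}\label{eq:row}
\bbT\circ\FM(f_\si(z))=\sE_\si(z).
\end{equation}
Hence $\cN$ is generated locally by the rows at good points. It satisfies (P) and (R$_\al$) by Proposition \ref{prop:rows}.

Since $\de(y,x^{-1})=-\de(x,y^{-1})$, we can rewrite \eqref{eq:master} as
\[\big(\sS_\al^\vee+\de(y,x^{-1})\big)\sE=\sS_\al\sE.\]
Evaluate the first argument at a good point $z$. The right side becomes a constant multiple of the row at $s\times z$. Locally on $\fA^\vee$, the operator on the left is a nonzero constant times $\sU^\vee_\al$, plus a holomorphic function. Both sides satisfy (R$_\al$), so the identity also holds on $\fX^{\vee,\al}$. Thus $\sU_\al^\vee$ takes the generators of $\cN$ into $\cN$. As $\al$ was arbitrary, $\cN$ is admissible.

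It follows that $\cN\subset\bbM^\vee$. Filter $\bbM^\vee$ by the subsheaves supported on $\{\om_i,\dots,\om_N\}$. The map $\bbT$ respects the filtrations. By Theorem \ref{thm:filtration} for the dual inner class, it is an isomorphism on the graded pieces. So $\cN=\bbM^\vee$.

(2). The second identity is the definition of $\bbT$. By (1) and \eqref{eq:row}, the row $\sE_\si(z)$ is a section of $\bbM^\vee\otimes\cP_z$. It is supported on $\{\om\ge\si\}$, and its $\si$-component is $1$. These properties characterize $\cE_\si^\vee(z)$.

(3). Using (2) for both inner classes, we get
\[f_\si(z)\circ\FM(\bbT)=\FM\big(\bbT\circ\FM(f_\si(z))\big)=\FM(\cE_\si^\vee(z))=f_\si(z)\circ\bbT^\vee.\]
A morphism to $\bbM$ is determined by its composites with the $f_\si(z)$, for all $\si$ and general $z$. \qed

\medskip
Writing out (2) in components gives the mirror symmetry of restriction coefficients.

\begin{corollary}\label{cor:mirror}
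For all $\si,\om\in\cI$ we have $\sE_{\si,\om}(z,\la)=\sE^\vee_{\om,\si}(\la,z)$ on $T_\si\times T_\om^\vee$.
\end{corollary}

\section{Complex groups and further examples}\label{sec:examples}

We first explain how the theorem of \cite{LZZ23} is recovered, and then look at two real cases.

\subsection{Complex groups}\label{subsec:complex}
Let $G=G_1\times G_1$, with $\ga$ exchanging the factors. In this subsection, roots and Weyl group elements belong to the first factor. The map $w\mapsto w\ga w^{-1}$ is a bijection onto $\cI$, and all roots are complex. The first projection identifies each $T_\si$ and $T_\si^\vee$ with the torus of $G_1$ and its dual. So $\sE$ is a triangular matrix of functions with diagonal entries $1$. Normalize it by
\[
\Psi_{w,v}(z,\la)=\frac{\sE_{w,v}(z,\la^{-1})}{\prod_{\be>0,\,w^{-1}\be>0}\de(z^\be,h)\ \prod_{\be>0,\,v^{-1}\be<0}\de(\la^{-\be^\vee},h)}.
\]
Let two copies of the Weyl group act by
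\[(u\Psi)_{w,v}(z,\la)=\Psi_{u^{-1}w,v}(u^{-1}z,\la),\qquad (u^{\rm d}\Psi)_{w,v}(z,\la)=\Psi_{w,u^{-1}v}(z,u^{-1}\la).\]
By \eqref{eq:I1}, equation \eqref{eq:master} becomes
\[\de(x^{-1},h)\,s\Psi+\de(x,y)\Psi=\de(y,h)\,s^{\rm d}\Psi.\]
Read as the recursion for the classes $\cE$ and for the classes $\cE^\vee$, it says that $\Psi$ is fixed by
\[
T_\al=s^{\rm d}\,\frac{1}{\de(y,h)}\big(\de(x,y)+\de(x^{-1},h)s\big),\qquad
T_\al^{\rm d}=s\,\frac{1}{\de(x^{-1},h)}\big(\de(y,h)s^{\rm d}-\de(x,y)\big).
\]
These are the operators $T_\al^{z,\la}$ and $T_\al^{z,\la,{\rm d}}$ of \cite{LZZ23}. As in that paper, write $T_v=\sum_wv^{\rm d}a_{v,w}w$ and $T_v^{\rm d}=\sum_wv\,a^{\rm d}_{v,w}w^{\rm d}$. Then
\begin{equation}\label{eq:LZZ}
(u^{-1})^{\rm d}\Psi=\sum_wa_{u,w}\,w\Psi,\qquad w\Psi=\sum_ua^{\rm d}_{w^{-1},u^{-1}}\,(u^{-1})^{\rm d}\Psi.
\end{equation}

The column $v=1$ of $w\Psi$ has exactly one nonzero entry, in row $w$. This has two consequences. First,
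\[a_{u,w}(z,\la)=\Psi_{w,u}(z,u\la)/\Psi_{1,1}(w^{-1}z,\la).\]
So the matrix $(a_{u,w})$ of the rational map in \cite{LZZ23} is our $\sE$, up to normalization and a change of variables. Second, the $w\Psi$ are linearly independent over the field of meromorphic functions. So \eqref{eq:LZZ} shows that $(a_{u,w})$ and $(a^{\rm d}_{w^{-1},u^{-1}})$ are inverse matrices, which is \cite[Theorem 1(1),(3)]{LZZ23}.

Finally, the formula for $a_{u,w}$ shows that the vector $\big((w\Psi)_{w_0,v}\big)_w$ is proportional to the elliptic class $\cE_{vw_0}$ of \cite{LZZ23}. By the first identity in \eqref{eq:LZZ}, its image under $(a_{u,w})$ has a single nonzero entry, at $u=w_0v^{-1}$. Together with the dual statement, this is the exchange of classes in \cite[Theorem 1(2)]{LZZ23}.

\subsection{Real groups of small rank}

\begin{example}
Let $G=SL_2$ and $G^\vee=PGL_2$, so that $\fA=\fA^\vee=E$. Let $\pi$ be the double cover $\bbC^*/q^{2\bbZ}\to E$. Sections of $\bbM$ are functions on this cover with at most simple poles at $\pm1,\pm q$, whose residues at $\pm1$ and at $\pm q$ agree. Separating the $q$-periodic and $q$-antiperiodic parts, and applying (R$_\al$) directly for $G^\vee$, we find
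\[\bbM=\cO_E([1]+[-1])\oplus\cP_{-1},\qquad \bbM^\vee=\pi_*\cO([1])\oplus\bbC_{-1}.\]
The transform matches the summands in this order. The only off-diagonal restriction coefficient is $\Delta(x,y)$, which is symmetric in $x$ and $y$. The torsion summand of $\bbM^\vee$ shows why the duality cannot be stated over a function field.
\end{example}

\begin{example}
Let $G$ be of type $A_2$ and $\ga=1$. This is the inner class of $SU(2,1)$, and its dual is the inner class of $SL_3(\bbR)$. We have $\cI=\{1,s_1,s_2,w_0\}$. Put $x_i=z^{\al_i}$. On $T^\vee_{w_0}$ the two simple coroots take the same value $y$. The root $\al_2$ is a complex ascent of $s_1$, so Lemma \ref{lem:cover} and Proposition \ref{prop:master} give
\[\sE_{1,w_0}=(k+\chi(x_2))\,y^{-1}\Delta(q^{-1}x_1x_2,y^2)+\de(x_2,y)\Delta(x_1,y^2).\]
For $SL_3(\bbR)$, both simple roots are real for the maximal twisted involution. So the recursion of Proposition \ref{prop:master} does not produce its elliptic class from smaller ones. By Corollary \ref{cor:mirror}, the formula above is nevertheless the restriction of that class to the minimal twisted involution, with $y$ as the equivariant parameter and $x_1,x_2$ as the dynamical parameters.
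\end{example}

\begin{thebibliography}{RSVZ19}

\bibitem[AdC09]{AdC09} J. Adams, F. du Cloux, {\em Algorithms for representation theory of real reductive groups}, J. Inst. Math. Jussieu 8 (2009), 209--259.

\bibitem[AO21]{AO21} M. Aganagic, A. Okounkov, {\em Elliptic stable envelopes}, J. Amer. Math. Soc. 34 (2021), 79--133.

\bibitem[BR23]{BR23} T. M. Botta, R. Rim\'anyi, {\em Bow varieties: stable envelopes and their 3d mirror symmetry}, arXiv:2308.07300.

\bibitem[Br98]{Br98} M. Brion, {\em Equivariant cohomology and equivariant intersection theory}, in: Representation theories and algebraic geometry, Kluwer, 1998, 1--37.

\bibitem[C72]{C72} R. W. Carter, {\em Conjugacy classes in the Weyl group}, Compositio Math. 25 (1972), 1--59.

\bibitem[GKV97]{GKV97} V. Ginzburg, M. Kapranov, E. Vasserot, {\em Residue construction of Hecke algebras}, Adv. Math. 128 (1997), 1--19.

\bibitem[Gr07]{Gr07} I. Grojnowski, {\em Delocalised equivariant elliptic cohomology}, in: Elliptic cohomology, London Math. Soc. Lecture Note Ser. 342, 2007, 114--121.

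\bibitem[LXZ25]{LXZ25} C. Lenart, R. Xiong, C. Zhong, {\em Combinatorial aspects of elliptic Schubert calculus}, arXiv:2510.04336.

\bibitem[LZZ23]{LZZ23} C. Lenart, G. Zhao, C. Zhong, {\em Elliptic classes via the periodic Hecke module and its Langlands dual}, arXiv:2309.09140.

\bibitem[LV12]{LV12} G. Lusztig, D. A. Vogan, {\em Hecke algebras and involutions in Weyl groups}, Bull. Inst. Math. Acad. Sinica (N.S.) 7 (2012), 323--354.

\bibitem[Mu81]{Mu81} S. Mukai, {\em Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.

\bibitem[M70]{M70} D. Mumford, {\em Abelian varieties}, Oxford University Press, 1970.

\bibitem[O20]{O20} A. Okounkov, {\em Inductive construction of stable envelopes}, arXiv:2007.09094.

\bibitem[RSVZ19]{RSVZ19} R. Rim\'anyi, A. Smirnov, A. Varchenko, Z. Zhou, {\em Three-dimensional mirror self-symmetry of the cotangent bundle of the full flag variety}, SIGMA 15 (2019), Paper No. 093.

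\bibitem[RW20]{RW20} R. Rim\'anyi, A. Weber, {\em Elliptic classes of Schubert varieties via Bott--Samelson resolution}, J. Topology 13 (2020), 1139--1182.

\bibitem[RW22]{RW22} R. Rim\'anyi, A. Weber, {\em Elliptic classes on Langlands dual flag varieties}, Commun. Contemp. Math. 24 (2022), 2150014.

\bibitem[Sc19]{Sc19} C. Schnell, {\em The Fourier--Mukai transform made easy}, arXiv:1905.13287.

\bibitem[Sp98]{Sp98} T. A. Springer, {\em Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\bibitem[V82]{V82} D. A. Vogan, {\em Irreducible characters of semisimple Lie groups IV. Character-multiplicity duality}, Duke Math. J. 49 (1982), 943--1073.

\bibitem[ZZ23]{ZZ23} G. Zhao, C. Zhong, {\em A Langlands duality of elliptic Hecke algebras}, arXiv:2310.13460.

\end{thebibliography}
\end{document}
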